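\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RS}{\hat{\mathbb C}}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\DD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Circle patterns with obtuse angles on arbitrary plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Zhou's Circle Pattern Theorem, which permits obtuse overlap angles, from triangulations to connected plane graphs. The resulting patterns are parametrized by the conformal moduli of their interstices. We then drop all inequalities on the angles: connected patterns in general position are classified by their polar complex and their moduli, and we determine exactly which complexes occur. This carries the theorems of Andreev and Rivin--Hodgson over to polyhedra of infinite volume. The proofs combine a maximum principle with a normal family theorem.
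\end{abstract}

\section{Introduction}

By a circle pattern we mean a finite family $\cP=\{D(v)\}_{v\in V}$ of closed round disks in the Riemann sphere $\RS$. Joining two indices whenever their disks meet produces the contact graph. An edge $e$ whose two circles cross carries an overlap angle $\Theta(e)\in(0,\pi)$, which tends to $0$ as the disks become externally tangent. The components of $\RS\setminus\bigcup_v D(v)$ are the interstices. The pattern is \textbf{irreducible} if no proper subfamily covers $\RS$.

The basic problem is to decide which pairs $(G,\Theta)$ come from a pattern, and to describe all patterns that produce a given pair. For triangulations and non-obtuse angles it is solved by the Koebe--Andreev--Thurston Theorem \cite{Koebe,Andreev,Thurston,RHD}. On other plane graphs the patterns are flexible. Following work of Brooks \cite{Brooks}, He--Liu \cite{HeLiu} identified the deformation space of a non-obtuse pattern with the product of the Teichm\"uller spaces of its interstices. See also Huang--Liu \cite{HuangLiu} and, for hyperbolic surfaces, Zhou \cite{Zhou3}.

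Less is known for obtuse angles. Rivin \cite{Rivin} and Bao--Bonahon \cite{BB} treated ideal and hyperideal polyhedra, and Rivin--Hodgson \cite{RH} characterized compact polyhedra by their polar metrics. The closest predecessor of this paper is Zhou's theorem \cite[Theorem 1.1]{Zhou1}. It gives existence and uniqueness under conditions (c1)--(c4) below, provided that $G$ is the $1$-skeleton of a triangulation and that every triangle has angle sum greater than $\pi$. In \cite{Zhou2} the second proviso is dropped, but uniqueness is then replaced by finiteness for almost every $\Theta$.

We remove both provisos and find all solutions. Let $G$ be a plane graph, that is, a simple graph drawn on the oriented sphere, and let $\Theta:E\to(0,\pi)$ be a function on its edges. Call a $3$-cycle \textbf{spherical} if its angle sum exceeds $\pi$. A face bounded by a spherical $3$-cycle is \textbf{filled}, and every other face is a \textbf{hole}. To a hole whose boundary walk has $k$ edges we attach the space $\cT_k\cong\mathbb R^{k-3}$ of conformal classes of disks with $k$ cyclically labelled boundary points. Let $\cT$ be the product of these spaces over all holes. The \textbf{moduli} of a pattern are the conformal classes of its interstices, marked by their corners.

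\begin{theorem}\label{T:main}
Let $G$ be a connected plane graph with more than four vertices, and let $\Theta:E\to(0,\pi)$ satisfy the following conditions.
\begin{itemize}
\item[$\mathbf{(c1)}$] Every path $e_1,e_2$ with non-adjacent ends has $\Theta(e_1)+\Theta(e_2)\le\pi$. If $G$ is the graph of a double tetrahedron, equality fails for at least one such path.
\item[$\mathbf{(c2)}$] Every $3$-cycle $e_1,e_2,e_3$, in any order, has $\Theta(e_1)+\Theta(e_2)<\Theta(e_3)+\pi$, and its angle sum is different from $\pi$.
\item[$\mathbf{(c3)}$] Every spherical $3$-cycle bounds a face.
\item[$\mathbf{(c4)}$] Every chordless $4$-cycle has angle sum less than $2\pi$.
\end{itemize}
Then each irreducible pattern with contact graph $G$ and overlap angles $\Theta$ induces a drawing of $G$ whose holes correspond to the interstices. For every $\tau\in\cT$ there is exactly one such pattern, up to M\"obius transformations, which induces the given drawing and has moduli $\tau$.
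\end{theorem}

\begin{remark}
If $G$ is $3$-connected, its drawing is unique up to reflection. The irreducible realizations of $(G,\Theta)$, modulo M\"obius maps and their conjugates, are then parametrized by $\mathbb R^{3|V|-6-|E|}$. In particular, the patterns of \cite{Zhou2} are globally rigid when no angle vanishes and no triangle has angle sum $\pi$. The case without holes is Zhou's theorem, which we quote. The bare existence of one pattern could also be extracted from \cite{Zhou2} by completing $G$ to a triangulation. What is new is that all moduli occur, each exactly once.
\end{remark}

As in Thurston \cite{Thurston}, let $\Pi(v)\subset\HH$ be the plane bounded by $\partial D(v)$, let $H(v)$ be the closed half-space on the side away from $D(v)$, and put $Q(\cP)=\bigcap_vH(v)$. A point of $\RS$ is \textbf{free} if it is interior to no disk. We call $\cP$ \textbf{regular} if
\begin{itemize}
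\item $Q(\cP)$ has interior points, the planes $\Pi(v)$ are distinct, and each of them contains a two-dimensional face $F(v)$ of $Q(\cP)$;
\item every free point lies on at most two circles, and if it lies on two, they cross transversally.
\end{itemize}
A regular pattern is \textbf{of type} $(G,\Theta)$ if the edges of $Q(\cP)$, its vertices and the interstices are dual to the edges, the filled faces and the holes of $G$, and the dihedral angles are given by $\Theta$. We deduce Theorem~\ref{T:main} from the following version of Andreev's Theorem in infinite volume.

\begin{theorem}\label{T:poly}
Let $G$ be a connected plane graph with more than four vertices. Suppose that $\Theta:E\to(0,\pi)$ satisfies $\mathbf{(c2)}$, $\mathbf{(c3)}$ and
\begin{itemize}
\item[$\mathbf{(a)}$] every cycle with $k\ge4$ edges has angle sum at most $(k-2)\pi$, with strict inequality if it is chordless.
\end{itemize}
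If there is at least one hole, then for every $\tau\in\cT$ there is a pattern of type $(G,\Theta)$ with moduli $\tau$. It is unique up to M\"obius transformations.
\end{theorem}

To go beyond these inequalities we use the \textbf{polar complex} $X(\cP)$, which consists of the outer unit normals of the planes that support $Q(\cP)$ at points of $\HH$. It has a vertex for each face of $Q(\cP)$, an arc of length $\pi-\Theta$ for each edge, and a convex spherical polygon for each vertex. Duality draws it on a sphere, and the complementary regions correspond to the interstices.

Abstractly, a \textbf{spherical complex} $X$ is a connected simplicial complex in the oriented sphere, with vertex set $V$, $|V|\ge3$, whose edges have lengths in $(0,\pi)$ and whose triangles are convex spherical triangles. We identify two complexes if they are related by an isometry which fixes $V$ and extends to an orientation-preserving homeomorphism of the sphere. Thus the triangulation is not part of the data. The complementary regions of $X$ are again called holes, and they define a product $\cT$ as before. A geodesic is a locally shortest path. We call $X$ \textbf{admissible} if every interior vertex has cone angle greater than $2\pi$ and every closed geodesic is longer than $2\pi$.

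\begin{theorem}\label{T:class}
A spherical complex $X$ is the polar complex of a regular pattern if and only if it is admissible. In that case the moduli define a homeomorphism from the space of regular patterns with polar complex $X$, modulo M\"obius transformations, onto $\cT$.
\end{theorem}

\begin{remark}
Theorem~\ref{T:class} contains no hypothesis like (c1). It allows vertices of any valence, and it allows non-adjacent disks to overlap in a region covered by other disks. As in \cite{RH}, which is the case without holes, the combinatorial type is then part of the output. The necessity of admissibility goes back to Rivin--Hodgson and Charney--Davis \cite{CD}. For smooth convex surfaces, related questions on prescribing the third fundamental form together with conformal data at infinity were raised by Schlenker \cite{Schlenker}.
\end{remark}

Theorems~\ref{T:poly} and~\ref{T:class} are proved by the continuity method, as in \cite{Andreev,RH}. Closedness is supplied by the following Normal Family Theorem, which plays the part of \cite[Theorem 1.5]{Zhou1}.

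\begin{theorem}\label{T:normal}
Let $\{\cP_j\}$ be regular patterns with at least one interstice, whose moduli converge to $\tau\in\cT$. Assume one of the following.
\begin{itemize}
\item[$\mathbf{(A)}$] All $\cP_j$ have the same spherical complex $X$ as polar complex.
\item[$\mathbf{(B)}$] $\cP_j$ is of type $(G,\Theta_j)$, where $\Theta_j\to\Theta$ and $(G,\Theta)$ is as in Theorem~\ref{T:poly}.
\end{itemize}
Then, after M\"obius transformations, a subsequence converges to a regular pattern with moduli $\tau$. The limit has polar complex $X$ in case $\mathbf{(A)}$ and is of type $(G,\Theta)$ in case $\mathbf{(B)}$.
\end{theorem}

Openness follows from rigidity. We prove rigidity by comparing two patterns through the ratio of their radii on $X$ and the derivative of a conformal map on the interstices. Maximum principles for radii go back to Thurston (see also He \cite{He}), and convex functions on a polar metric were used by Fillastre--Izmestiev \cite{FI} for hyperbolic cusps. To start the continuity method, we fill the holes, realize the result by a compact polyhedron, and remove the added faces.

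Section~\ref{S:2} derives Theorem~\ref{T:class} from these three ingredients. Section~\ref{S:3} proves Theorems~\ref{T:poly} and~\ref{T:main}. Rigidity is established in Section~\ref{S:4} and Theorem~\ref{T:normal} in Section~\ref{S:5}. Section~\ref{S:6} lists what remains open, and the appendix constructs the initial pattern.

\section{Polar complexes from the viewpoint of manifolds}\label{S:2}

In the hyperboloid model, $H(v)=\{x:\ip{x}{n_v}\le0\}$ for a unit spacelike vector $n_v$. Patterns indexed by $V$ thus form a manifold $M$ of dimension $3|V|$. Throughout we write $\ell=\pi-\Theta$, so that $\ip{n_u}{n_w}=\cos\ell(uw)$ when two circles cross. A bar denotes closure in $\HH\cup\RS$.

Let $\cP$ be regular, with connected polar complex $X$ and $|V|\ge3$. The faces and the interstices decompose the sphere $\partial\overline Q$, and $X$ is drawn on this sphere. Each interstice is a Jordan domain bounded by $k\ge3$ circular arcs, its \emph{sides}. These meet at $k$ \emph{corners}, which are ideal endpoints of edges of $Q$.

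The link $\Lambda(v)$ of a vertex $v$ of $X$ consists of the outer normals, within $\Pi(v)$, of the support lines of $F(v)$. It is parametrized by turning angle. If $F(v)$ is compact, $\Lambda(v)$ is a circle of length $2\pi+\operatorname{area}F(v)$. Otherwise it is a union of closed intervals, possibly points, separated by one \emph{gap} for each side on $\partial D(v)$.

An admissible complex is CAT(1) \cite[II.5.4]{BH}. Hence a geodesic in it of length less than $\pi$ is the only shortest path between its endpoints \cite[II.1.4]{BH}. We also need the main result of \cite{RH}.

\begin{theorem}[Rivin--Hodgson]\label{T:RH}
A spherical complex without holes is the polar complex of a compact convex polyhedron in $\HH$ if and only if it is admissible. The polyhedron is unique up to isometry.
\end{theorem}

\begin{lemma}\label{L:nec}
If a spherical complex $X$ is the polar complex of a regular pattern, then it is admissible.
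\end{lemma}
\begin{proof}
The condition on cone angles was noted above. Intersect $Q$ with a compact polyhedron containing a very large ball. The polar complex $\widehat X$ of the intersection contains $X$. Near each ideal side, a face $F(v)$ has infinite area. By the Gauss--Bonnet formula, each gap of $\Lambda(v)$ is therefore replaced in $\widehat X$ by an arc of length at least $\pi$, once the ball is large enough. Two directions at distance at least $\pi$ in $\Lambda(v)$ then remain at distance at least $\pi$. So geodesics of $X$ are geodesics of $\widehat X$, and Theorem~\ref{T:RH} applies.
\end{proof}

\begin{lemma}\label{L:stab}
Let $\cP$ be regular, and triangulate $X(\cP)$ by diagonals of its cells. Every $\cP'\in M$ close to $\cP$ is regular, and $X(\cP')$ has a geodesic triangulation with the same drawing. Its edge lengths and, when $X(\cP)$ is connected, the moduli depend continuously on $\cP'$. If all vertices of $Q(\cP)$ are trivalent, then $Q(\cP')$ has the same combinatorial type.
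\end{lemma}
\begin{proof}
A point of $\overline Q$ other than a vertex lies on at most two of the closed planes, and these meet each other and $\RS$ transversally. By compactness, a small perturbation leaves the combinatorics unchanged outside small neighborhoods of the vertices. It moves the boundaries of the interstices uniformly little, so the moduli vary continuously by Rad\'o's theorem \cite[Chapter 2]{Pom}.

Near a vertex of valence $k$, the same $k$ faces occur and the same $k$ edges leave the neighborhood. The cells of the perturbed vertices therefore form a spherical $k$-gon without interior vertices. Each of them is close to a polygon inscribed in the original cell. Their union is thus a convex polygon close to that cell, and the same diagonals triangulate it.
\end{proof}

The next two propositions are proved in Section~\ref{S:4} and in the appendix.

\begin{proposition}\label{P:rigid}
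Let $X$ be a spherical complex with a hole. Two regular patterns with polar complex $X$ and equal moduli are M\"obius equivalent.
\end{proposition}

\begin{proposition}\label{P:seed}
Every admissible spherical complex with a hole is the polar complex of some regular pattern.
\end{proposition}

\begin{lemma}\label{L:open}
In Lemma~\ref{L:stab}, suppose that $X(\cP)$ is a spherical complex with a hole. Then all edge lengths and moduli close to those of $\cP$ are realized by patterns close to $\cP$, which depend continuously on these data.
\end{lemma}
\begin{proof}
Let $E$ be the edge set of the triangulation. On a neighborhood of $\cP$ in $M$, record the edge lengths, the moduli, and the positions of three corners of one interstice. This gives a continuous map to $\mathbb R^{E}\times\cT\times\RS^{3}$, which is injective by Proposition~\ref{P:rigid}. Euler's formula gives $|E|+\dim\cT=3|V|-6$, so the target has the same dimension as $M$. The lemma follows from invariance of domain.
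\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:class}}]
By Theorem~\ref{T:RH} and Lemma~\ref{L:nec}, we may assume that $X$ is admissible and has a hole. The set of moduli realized with polar complex $X$ is non-empty by Proposition~\ref{P:seed}, open by Lemma~\ref{L:open}, and closed by Theorem~\ref{T:normal}. Hence it is all of $\cT$. The moduli map is injective by Proposition~\ref{P:rigid}. It and its inverse are continuous by Lemmas~\ref{L:stab} and~\ref{L:open}.
\end{proof}

\section{Extending Andreev's Theorem to plane graphs}\label{S:3}

We begin with a criterion for deleting a disk.

\begin{lemma}\label{L:remove}
Let $\cP$ be regular and $t\in V$. Suppose that the vertices of $F(t)$ are trivalent, and that the angles of $F(t)$ and the dihedral angles along its edges are at most $\pi/2$. Then deleting $D(t)$ leaves a regular pattern. Its polyhedron has exactly those vertices and edges of $Q(\cP)$ which do not lie in $F(t)$, the edges being possibly prolonged.
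\end{lemma}
\begin{proof}
Let $Q'$ be the new polyhedron. Let $x\in\overline{Q'}$ lie strictly beyond $\Pi(t)$ and on $\overline{\Pi(u)}$. The segment from $x$ to an interior point of $F(u)$ crosses $\Pi(t)$ at an interior point of the enlarged face. Hence $F(u)$ and $F(t)$ share an edge.

Write $x=x_0+sn_t$ with $s>0$ and $x_0\perp n_t$. The vector $x_0$ is timelike and represents a point of $\Pi(t)$. Since $\ip{x_0}{n_u}=-s\ip{n_t}{n_u}\ge0$, this point lies in the closed half-plane of $\Pi(t)$ which that edge cuts off from $F(t)$.

If two such half-planes meet, so do their boundary lines. By Gauss--Bonnet, the part of $\partial F(t)$ between the two edges which faces the intersection point has total exterior angle less than $\pi$. Each exterior angle is at least $\pi/2$, so the two edges share a vertex. Three of the half-planes cannot have a common point, because $F(t)$ would then be a triangle. Thus $x$ lies on at most two planes. If it lies on two, they are the planes of an edge of $Q(\cP)$ which ends on $F(t)$.
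\end{proof}

Next we describe how to \textbf{fill} a hole of a spherical complex. An \emph{octant} is a spherical triangle with all sides $\pi/2$.
\begin{itemize}
\item To each edge of the boundary walk attach a \emph{wing}, a triangle with that edge as base and two legs of length $\pi/2$. Its apex angle equals the length of the base.
\item Between consecutive wings insert, at their common vertex, a \emph{fan} of five octants. The wings and fans form the \emph{collar}. Its free boundary is a cycle $b_1\cdots b_m$, called the \emph{rim}.
\item Close the rim by the \emph{cap}, made of the octants $b_ib_{i+1}y_i$, $y_{i-1}b_iy_i$ and $y_iy_{i+1}z$, with indices modulo $m$.
\end{itemize}
We call $b_i,y_i,z$ the \emph{right vertices}. All edges at a right vertex have length $\pi/2$. Inspection of the links shows that every $3$-cycle through a right vertex bounds a triangle, and that every $4$-cycle consisting of new edges has a chord.

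We use Andreev's Theorem \cite{Andreev,RHD} in the following form. Take a triangulation of the sphere with more than five vertices and with angles in $(0,\pi/2]$. Suppose that the angle sum exceeds $\pi$ on each triangle, is less than $\pi$ on each other $3$-cycle, and is less than $2\pi$ on each $4$-cycle which does not bound two adjacent triangles. Then the triangulation is dual to a compact convex polyhedron with these dihedral angles.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:poly}}]
Uniqueness is Proposition~\ref{P:rigid}. For existence put
\begin{equation}\label{E:path}
\Theta_s=(1-s)\frac{\pi}{3}+s\Theta,\qquad s\in[\varepsilon,1],
\end{equation}
where $\varepsilon>0$ is so small that $\Theta_\varepsilon<\pi/2$. Each $\Theta_s$ satisfies (c2), (c3) and (a), and has the same spherical $3$-cycles as $\Theta$. Let $S$ be the set of $(s,\tau)\in[\varepsilon,1]\times\cT$ for which there is a pattern of type $(G,\Theta_s)$ with moduli $\tau$. It is open by Lemmas~\ref{L:stab} and~\ref{L:open}, and closed by Theorem~\ref{T:normal}.

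To see that $S\ne\emptyset$, form the spherical complex consisting of $G$ and its filled faces, with edge lengths $\pi-\Theta_\varepsilon$. Fill all its holes and give the new edges the angle $\pi/2$. A $3$-cycle which bounds no triangle lies in $G$ and is not spherical. A $4$-cycle with angle sum $2\pi$ consists of new edges, so it bounds two adjacent triangles. Andreev's Theorem therefore provides a compact polyhedron.

A trivalent vertex with non-obtuse dihedral angles has non-obtuse face angles, by the spherical law of cosines. So Lemma~\ref{L:remove} lets us delete the right vertices one at a time. This leaves a pattern of type $(G,\Theta_\varepsilon)$. By connectedness, $S=[\varepsilon,1]\times\cT$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{T:main}. Both use the following observation: under (c3), a connected plane graph with more than four vertices contains no $K_4$ whose four $3$-cycles are all spherical. Indeed, the four cycles would bound faces, and the graph would be $K_4$.

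\begin{lemma}\label{L:cycles}
Conditions $\mathbf{(c1)}$--$\mathbf{(c4)}$ imply $\mathbf{(a)}$. Equality in $\mathbf{(a)}$ can hold only for the boundary of two adjacent filled faces.
\end{lemma}
\begin{proof}
We show by induction on $k\ge4$ that a $k$-cycle $\gamma$ has $\ell(\gamma)\ge2\pi$. Suppose $\gamma$ is chordless. Then $\ell(\gamma)>2\pi$ by (c4) if $k=4$, and $\ell(\gamma)\ge k\pi/2>2\pi$ by (c1) if $k\ge5$.

Suppose a chord $e$ splits $\gamma$ into cycles $\gamma_1,\gamma_2$, where $\gamma_1$ is not a spherical $3$-cycle. By (c2) or by induction, $\ell(\gamma_1)\ge2\pi$ and $\ell(\gamma_2\setminus e)>\ell(e)$. Hence $\ell(\gamma)>2\pi$.

In the remaining case, every chord splits $\gamma$ into two spherical $3$-cycles. Then $k=4$, and by the observation there is only one chord. Two applications of (c1) give $\ell(\gamma)\ge2\pi$.
\end{proof}

\begin{lemma}\label{L:ident}
Let $(G,\Theta)$ be as in Theorem~\ref{T:main}. An irreducible pattern with contact graph $G$ and overlap angles $\Theta$ is regular, and is of type $(G',\Theta)$ for some drawing $G'$ of $G$.
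\end{lemma}
\begin{proof}
Let $B(v)\subset\HH\cup\RS$ be the closed half-space spanned by $D(v)$. If two of these meet, the corresponding vertices are adjacent.

Consider a $3$-cycle. If it is spherical, then by (c2) the Gram matrix of its normals is positive definite. So its three planes meet transversally at one point of $\HH$. If it is not spherical, the Gram matrix is that of a hyperbolic triangle. Up to an isometry and a common sign, the normals are then those of the three planes erected orthogonally over the sides of this triangle. For one sign the sets $B(v)$ have no common point. For the other sign the three disks cover $\RS$, which irreducibility forbids.

Thus three of the sets $B(v)$ meet only for spherical $3$-cycles. By the observation, no four of them meet.

Let $uw$ be an edge of $G$. The closed line $\overline{\Pi(u)}\cap\overline{\Pi(w)}$ meets a third set $B(x)$ only if $uwx$ is spherical, and then it does so in a closed ray. By (c3) there are at most two such rays, and they are disjoint. The rest of the line gives an edge of $Q$. In particular $Q$ has interior points, and every plane carries a face. The vertices of $Q$ are exactly the common points of the spherical triples of planes, and no point of $\RS$ lies on three circles. The lemma follows.
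\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
The first assertion is Lemma~\ref{L:ident}. If there is no hole, $G$ is a triangulation which by Lemma~\ref{L:cycles} satisfies the hypotheses of \cite[Theorem 1.1]{Zhou1}. That theorem gives an irreducible pattern which is unique up to M\"obius maps and their conjugates, and the drawing fixes the orientation.

Now suppose there is a hole. By Lemmas~\ref{L:cycles} and~\ref{L:ident} and Theorem~\ref{T:poly}, we only need to show that non-adjacent disks are disjoint in a pattern of type $(G,\Theta)$. Such a pattern has an interstice, so it is automatically irreducible. We adapt the first-tangency argument of \cite{Zhou1}.

All the functions \eqref{E:path} satisfy (c1). Let $Z\subset[\varepsilon,1]\times\cT$ be the closed set of parameters for which non-adjacent disks have disjoint interiors. It is non-empty: for $s=\varepsilon$, Lemma~\ref{L:remove} lets us delete all disks except a given non-adjacent pair. What remains is a regular pattern without edges, so the two disks are disjoint.

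Suppose that, at a point of $Z$, two non-adjacent disks $D(u),D(w)$ meet. They do not cover $\RS$, so they are tangent at a point $\xi$. By regularity $\xi$ is interior to some $D(v)$. This disk overlaps the interiors of $D(u)$ and $D(w)$, so $v$ is adjacent to $u$ and $w$. Send $\xi$ to $\infty$. Then $D(u),D(w)$ become half-planes at some distance $d>0$, and $D(v)$ becomes the exterior of a circle of some radius $r$. Hence
\[
\cos\Theta_s(uv)+\cos\Theta_s(vw)=-d/r<0,
\]
which contradicts (c1).

So non-adjacent disks are disjoint at every point of $Z$. This is an open condition, and therefore $Z=[\varepsilon,1]\times\cT$.
\end{proof}

\section{A maximum principle for circle patterns}\label{S:4}

This section proves Proposition~\ref{P:rigid}. We first study one regular pattern with polar complex $X$, normalized so that $\infty$ lies in an interstice. All disks are then bounded, and support planes of $Q$ are hemispheres. For $m\in X$ let $k(m)$ be the reciprocal of the radius of the corresponding hemisphere. We have $k(m)=-\ip m\zeta$ for a future null vector $\zeta$ representing $\infty$. Thus $k$ is the restriction of a linear function on each cell of $X$.

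For $\theta\in\Lambda(v)$ let $\nu(\theta)$ be the corresponding unit normal in $\Pi(v)$, and put
\[
y(\theta)=-\ip{\nu(\theta)}{\zeta}/k(v).
\]
The derivative of $k$ at $v$ in the direction $\theta$ is $k(v)y(\theta)$.

\begin{lemma}\label{L:convex}
Along a geodesic of $X$ with no vertex in its interior, $k''+k=0$ except where the geodesic crosses an edge transversally. There $k'$ jumps strictly upward. Likewise $\ddot y+y=0$ on $\Lambda(v)$, except at the directions of the bounded edges of $F(v)$, where $\dot y$ jumps strictly upward.
\end{lemma}
\begin{proof}
Inside a cell, a geodesic $m(s)$ satisfies $m''+m=0$. Suppose it crosses the arc dual to an edge $[p,q]$ of length $\delta$, passing from the cell of $p$ to that of $q$. Its velocity at $p$ has a component $c>0$ in the direction of $q$, and it changes by parallel transport along the edge. The jump is $c\tanh(\delta/2)(p+q)$, which pairs negatively with $\zeta$. The same computation applies to $\nu(\theta)$, with $c=1$.
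\end{proof}

We now compute the total angle around the center of $D(v)$. The support line with normal $\nu(\theta)$ cuts off an arc of $\partial D(v)$. Let $\alpha(\theta)$ be the angular position of its midpoint and $a(\theta)\in(0,\pi)$ its angular half-width. Take coordinates on $\Pi(v)$ in which the top $o$ of the hemisphere is $(1,0,0)$. Then $\zeta=k(v)(o-n_v)$ and
\[
\nu=\Bigl(\cot a,\ \frac{\cos\alpha}{\sin a},\ \frac{\sin\alpha}{\sin a}\Bigr).
\]
Hence $y=\cot a$. Since $\dot\nu$ is a unit vector,
\[
\dot\alpha=\sqrt{\sin^2a+\dot a^2}=\frac{\sqrt{1+y^2+\dot y^2}}{1+y^2}=:L(y,\dot y).
\]
For a component $J=[\theta_0,\theta_1]$ of $\Lambda(v)$ put
\[
\mathcal L_J(y)=\int_JL(y,\dot y)\,d\theta+\operatorname{arccot}y(\theta_0)+\operatorname{arccot}y(\theta_1).
\]
If $J$ is a circle, omit the last two terms. Going once around $\partial D(v)$ gives
\begin{equation}\label{E:2pi}
\sum_J\mathcal L_J(y)+k(v)\sum_{\sigma}\operatorname{length}(\sigma)=2\pi,
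\end{equation}
where $\sigma$ runs over the sides of interstices on $\partial D(v)$.

\begin{lemma}\label{L:mono}
Let $\tilde y\le y$ be continuous on $J$. Suppose each satisfies $\ddot y+y=0$ except at finitely many break points, where its derivative jumps strictly upward. Then $\mathcal L_J(\tilde y)\ge\mathcal L_J(y)$. If equality holds, then $\tilde y=y$ at all break points and at the endpoints of $J$.
\end{lemma}
\begin{proof}
The case where $J$ is a point is clear. Otherwise put $\eta=\tilde y-y\le0$ and $y_t=y+t\eta$ for $0<t<1$. The integral of $L$ is the length of the curve on the unit sphere with longitude $\theta$ and colatitude $\operatorname{arccot}y$. Solutions of $\ddot y+y=0$ give great circles, so they satisfy the Euler--Lagrange equation. Evaluating at $y_t$, we therefore get
\[
\frac{d}{dt}\mathcal L_J(y_t)=-\sum_{\text{breaks}}[L_{\dot y}]\,\eta
-\Bigl(\frac1{1+y_t^2}+L_{\dot y}\Bigr)\eta\Big|_{\theta_0}
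-\Bigl(\frac1{1+y_t^2}-L_{\dot y}\Bigr)\eta\Big|_{\theta_1},
\]
where $[\,\cdot\,]$ is the jump and the last two terms are absent for a circle. The function
\[
L_{\dot y}=\frac{\dot y}{(1+y^2)\sqrt{1+y^2+\dot y^2}}
\]
is strictly increasing in $\dot y$, and its absolute value is less than $1/(1+y^2)$. So every value of $-\eta$ in the formula has a positive coefficient.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:rigid}}]
Let the patterns be $\cP$ and $\tilde\cP$, and mark objects of the second with a tilde. The two cell decompositions of $X$ may be different. Let $\Omega$ be the union of the interstices of $\cP$. As the moduli agree, there is a homeomorphism $f$ from $\overline\Omega$ to the closure of $\tilde\Omega$ which is conformal in $\Omega$ and maps sides to corresponding sides. Normalize so that $\infty\in\Omega$ and $f(\infty)=\infty$.

\emph{Step 1: boundary behavior of $f$.} By reflection, $f$ is analytic across the sides and $f'\ne0$ there. At a corner of angle $\vartheta$, use M\"obius coordinates in which both corners are at $0$ and the sides lie on the rays $\arg z=0$ and $\arg z=\vartheta$. Reflection applied to $f(z^{\vartheta/\pi})^{\pi/\vartheta}$ gives $f(z)=z\,g(z^{\pi/\vartheta})$, with $g$ holomorphic and $g(0)>0$. Since $\vartheta<\pi$, the map $f$ is $C^2$ up to the corner and $f'\ne0$.

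Thus $h=\log|f'|$ is harmonic in $\Omega$, including at $\infty$, and is $C^1$ on $\overline\Omega$. Let $\partial_v$ be the derivative along the outer normal of $D(v)$. On each closed side in $\partial D(v)$, the transformation rule for curvature reads
\begin{equation}\label{E:curv}
\tilde k(v)\,|f'|=k(v)+\partial_vh.
\end{equation}
Dilate $\tilde\cP$ so that
\begin{equation}\label{E:norm}
\tilde k(v)\le k(v)\ \text{ for all }v\in V,\qquad |f'|\ge1\ \text{ on }\overline\Omega,
\end{equation}
with equality somewhere.

\emph{Step 2: equality holds at some $v\in V$.} Otherwise $h$ has minimum $0$, attained at a point of $\partial\Omega$. If this point is interior to a side on $\partial D(v)$, then $\partial_vh\ge0$ there.

Suppose it is a corner on $\partial D(u)\cap\partial D(w)$, with outer normals $N_u,N_w$. Then $\nabla h$ pairs non-negatively with every vector which pairs non-negatively with $N_u$ and $N_w$. So $\nabla h=c_1N_u+c_2N_w$ with $c_1,c_2\ge0$. Since $|\nabla h|^2=c_1\partial_uh+c_2\partial_wh$, the two normal derivatives cannot both be negative.

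In both cases \eqref{E:curv} gives $\tilde k(v)\ge k(v)$ for some $v$, a contradiction.

\emph{Step 3: $\tilde k\le k$ on $X$.} Consider an edge or a chord of a cell of $\cP$. It is shorter than $\pi$, and $g=\tilde k-k$ satisfies $g''+g\ge0$ along it by Lemma~\ref{L:convex}. So $g\le0$ at its ends implies $g\le0$ throughout. Starting from the vertices, we apply this first to edges and then to chords.

\emph{Step 4: propagation.} Let $\tilde k(v)=k(v)$. Step 3 gives $\tilde y\le y$ on $\Lambda(v)$. By Lemma~\ref{L:mono} and \eqref{E:norm}, each term of \eqref{E:2pi} is at least as large for $\tilde\cP$ as for $\cP$. Both sums equal $2\pi$, so all terms agree. Hence $|f'|=1$ on the sides in $\partial D(v)$, and $\tilde y=y$ in the direction of each edge $vw$ of $\cP$.

Along such an edge $g(0)=g'(0)=0$ and $g''+g\ge0$, so $g\ge0$. Therefore $\tilde k(w)=k(w)$. By connectedness, $\tilde k=k$ on $V$ and $|f'|=1$ on all sides.

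Step 3 now applies in both directions and gives $\tilde k=k$ on $X$. By Lemma~\ref{L:convex} the two cell decompositions coincide. Adjacent disks have the same radii and overlap angles in both patterns, hence the same distance between their centers. Seen from the center of $D(v)$, the center of a neighbor lies in the direction $\alpha(\theta)$, where $\theta$ is the direction of the corresponding edge. The angles between these directions are determined by $y$, $k(v)$ and the lengths of the sides, so they also agree. By connectedness, the patterns differ by an orientation-preserving Euclidean isometry.
\end{proof}

\section{Normal Family Theorem for regular patterns}\label{S:5}

Let $\DD$ be the unit disk. The \emph{prevertices} of a conformal map from $\DD$ onto an interstice are the preimages of its corners.

\begin{lemma}\label{L:inter}
Let $I_j$ be corresponding interstices of regular patterns $\cP_j$, with corner angles converging in $(0,\pi)$. Let $\psi_j:\DD\to I_j$ be conformal maps converging locally uniformly to a non-constant map $\psi$. Let $A\subset\partial\DD$ be an open arc which either is mapped into one fixed side, or contains exactly one prevertex, of a fixed corner, converging to a point of $A$. Then:
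\begin{itemize}
\item[$(i)$] $\psi_j$ converges locally uniformly on $\DD\cup A$, and the one or two disks along $\psi_j(A)$ converge to disks;
\item[$(ii)$] for $z\in A$, the point $\psi(z)$ has a neighborhood in which, for all large $j$, $I_j$ is the complement of the one or two disks whose sides occur near $z$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case $I_j$ lies outside the disk carrying the side. Reflection therefore extends $\psi_j$ to a univalent map on $\DD\cup A\cup(\RS\setminus\overline\DD)$. Univalent maps which converge on an open subset to a non-constant limit converge on their whole domain, and the limit is univalent. This gives $(i)$, and Hurwitz's theorem gives $(ii)$.

In the second case the two disks converge by the first case, and the limit circles cross. A M\"obius map followed by a power gives a conformal map $\chi_j$ from the complement of the two disks onto the upper half-plane, sending the corner to $0$. These maps can be chosen to converge. Since $\chi_j\circ\psi_j$ is real on $A$, the same argument applies to it.
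\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:normal}}]
We pass to subsequences freely, and write $Q_j=Q(\cP_j)$. In case (A) we may assume that all $Q_j$ have the same dual plane graph $G$. Its edge lengths $\ell$ are distances in $X$, so they do not depend on $j$. In case (B) put $\ell=\pi-\Theta$. In both cases
\begin{equation}\label{E:short}
\text{each edge of $G$ is $\ell$-shorter than every other edge path joining its ends.}
\end{equation}
In case (A) this holds because $X$ is CAT(1), by Lemma~\ref{L:nec}. In case (B) it follows from (c2) for paths with two edges, and from (a) for longer paths.

\emph{Step 1: normalization.} Fix an interstice $I^0_j$ and conformal maps $\varphi_j:\DD\to I_j^0$ whose prevertices have distinct limits. This is possible because the moduli converge. After M\"obius transformations, $\varphi_j(z)=1/z+O(z)$. Such univalent maps form a compact family, and their images contain $\{|w|>2\}$.

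We may thus assume that $\varphi_j$ converges, and that each disk either converges to a disk or \emph{collapses} to a point, within $\{|w|\le2\}$. By Lemma~\ref{L:inter}, the disks around $I^0_j$ do not collapse. Let $Q_\infty$ be the polyhedron defined by the limit disks. It has interior points, and $\overline{Q_\infty}$ contains all limits of points of $\overline{Q_j}$.

\emph{Step 2: thick interstices.} We may assume that each interstice either has spherical inradius tending to $0$, or contains a fixed disk. In the second case we call it \emph{thick}. For a thick interstice $I_j$, choose conformal maps $\psi_j:\DD\to I_j$ sending $0$ to the center of that disk. They converge to a univalent map $\psi$. We claim that their prevertices have distinct limits.

If not, then since the moduli converge, the prevertices are the images of a convergent configuration of distinct points under a divergent sequence of automorphisms of $\DD$. So all of them, with at most one exception, tend to a single point $e$. Apply Lemma~\ref{L:inter} and its proof to arcs exhausting $\partial\DD\setminus\{e\}$. It shows that $\psi$, or its composition with $\lim\chi_j$, extends univalently to $\RS\setminus\{e\}$ and is therefore a M\"obius map. Hence $\psi(\DD)$ is the whole complement of one or two limit disks, and so it contains $\infty$. By Hurwitz's theorem, $I_j=I_j^0$ and $\psi_j^{-1}(\infty)$ converges in $\DD$. The automorphisms $\varphi_j^{-1}\circ\psi_j$ then stay bounded, which contradicts the choice of $\varphi_j$.

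This proves the claim. Lemma~\ref{L:inter} now applies around all of $\partial\DD$, and $\psi_j\to\psi$ uniformly on $\overline\DD$.

\emph{Step 3: sections near an ideal point.} Let $\xi\in\RS\cap\overline{Q_\infty}$, and use upper half-space coordinates in which $\xi=\infty$. The limit circles through $\xi$ are lines. Let $L$ be the intersection of the closed half-planes complementary to their disks. It has interior points because $Q_\infty$ does.

Let $\Pi_R$ be the hemisphere over $C_R=\{|w|=R\}$. Take $R$ so large that $C_R$ crosses these lines and encloses all other limit disks and all points of collapse other than $\xi$. We also require that $\Pi_R$ contain no vertex of any $Q_j$.

Vertical projection identifies $\Pi_R$ with a Klein disk, and the section $S_j=Q_j\cap\Pi_R$ with a convex set bounded by chords. For large $j$ these chords come from disks whose limit circles pass through $\xi$, and they converge to the corresponding lines. Consecutive sides of $S_j$ come from adjacent vertices $u,u'$ of $G$, and the Euclidean exterior angle between them tends to $\ell(uu')$. Only finitely many sequences of sides are possible, so we may treat each one separately.

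\emph{Step 4: $L$ is unbounded.} Suppose that $L$ is bounded. For large $R$ and $j$, the section $S_j$ is a compact polygon, and its sides form a cycle $\gamma$ in $G$ with $\ell(\gamma)=2\pi$. If $\gamma$ had a chord, the length of the chord would be the angle between the normals of two limit lines. This angle is the length of one of the two arcs of $\gamma$ joining the ends of the chord, contrary to \eqref{E:short}. So $\gamma$ is chordless. In case (B) this contradicts (c2) or (a).

In case (A), the edges of $Q_j$ through the vertices of $S_j$ converge to vertical lines over $L$. Given $\delta>0$, they therefore meet $\Pi_R$ at angles within $\delta$ of $\pi/2$ once $R$ and $j$ are large. For a vertex $u$ of $\gamma$, the plane $\Pi_R$ divides the face $F_j(u)$ into two parts. If a part is compact, Gauss--Bonnet shows that its exterior angles away from $\Pi_R$ add up to at least $\pi-2\delta$. If it is not compact, the corresponding part of $\Lambda(u)$ contains a gap. Hence the two edges of $\gamma$ at $u$ have distance at least $\pi-2\delta$ in $\Lambda(u)$.

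The complex $X$ is fixed and $G$ has finitely many cycles. So for small $\delta$ all these distances are at least $\pi$. Then $\gamma$ is a closed geodesic of length $2\pi$, which contradicts admissibility.

\emph{Step 5: local structure at $\xi$.} By Step 4 the interior of $L$ is unbounded. Each of its sufficiently distant points has a neighborhood which misses all disks of $\cP_j$ for large $j$, and so lies in a thick interstice. Hence $\xi\in\psi(\overline\DD)$ for some thick interstice $I_j$. By Lemma~\ref{L:inter} we may choose $R$ so that, in $\{|w|\ge R\}$ and for large $j$, $I_j$ is the complement of at most two disks. Their limit circles pass through $\xi$.

Suppose that $\xi$ is the limit of a corner between disks $D_j(u)$ and $D_j(w)$. Take $R$ so large that the two limit lines cross inside $C_R$. Then $S_j$ has exactly one ideal arc, and the rest of its boundary is a convex path from the chord of $u$ to the chord of $w$. The total exterior angle of this path equals the exterior angle between those two chords. Its sides thus give an edge path from $u$ to $w$ of length $\ell(uw)$. By \eqref{E:short} this path is the edge $uw$, so $S_j$ contains the point $\Pi_R\cap\Pi_j(u)\cap\Pi_j(w)$.

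The part of the closed wedge $H_j(u)\cap H_j(w)$ outside $\Pi_R$ is the convex hull of this point and of ideal points in $\overline{I_j}$. It therefore lies in $\overline{Q_j}$. If one disk or no disk occurs, the corresponding region is the convex hull of its ideal points, and the same conclusion is immediate. We have shown:
\begin{itemize}
\item[$(\ast)$] Every $\xi\in\RS\cap\overline{Q_\infty}$ has a neighborhood in $\HH\cup\RS$ in which, for all large $j$, $Q_j$ is cut out by at most two half-spaces. Their disks do not collapse, and they border a thick interstice.
\end{itemize}
If $D_j(v)$ collapsed to a point $\xi$, the face $F_j(v)$ would converge to $\xi$, contrary to $(\ast)$. So no disk collapses. It also follows from $(\ast)$ that all vertices of $Q_j$ converge in $\HH$ and that all interstices are thick.

\emph{Step 6: no face degenerates.} A non-compact face contains the convex hull of a side of an interstice, and that side converges to a non-trivial arc. In case (A), a compact face has constant area, determined by its cone angle in $X$.

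In case (B) we show that distinct vertices have distinct limits. Let $p$ be the limit of a vertex. Three independent limit planes pass through $p$, so $p$ is a vertex of $Q_\infty$. Cut it off by a plane $\Pi$ very close to $p$ which contains no vertex of any $Q_j$. For large $j$, the section $Q_j\cap\Pi$ is a compact polygon whose sides give a cycle $\gamma$ in $G$, and their limit planes all contain $p$.

Two consecutive limit planes contain an edge of $Q_\infty$ at $p$. Their normals are therefore joined by an arc in the boundary of the polar cell of $p$. These arcs go around the cell exactly once, as do the normals of a convex polygon. So $\ell(\gamma)$ is the perimeter of the cell, which is less than $2\pi$. By (a) and (c3), $\gamma$ bounds a filled face. The interstices all lie on the side of $\Pi$ away from $p$. Hence exactly one vertex of $Q_j$ lies on the side of $p$.

The face angles converge in $(0,\pi)$, being determined by the dihedral angles. So compact faces have two-dimensional limits in case (B) as well.

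\emph{Step 7: the limit pattern.} Each $F_j(v)$ converges to a two-dimensional convex set $F(v)$ in $\Pi(v)\cap Q_\infty$. Every relative boundary point of $F(v)$ lies on a limit plane transverse to $\Pi(v)$. So $F(v)$ is an entire face of $Q_\infty$. The radial projections of the faces from a fixed interior point have disjoint interiors, also in the limit. Hence these faces are distinct.

If a limit circle passes through a free point, its face accumulates at that point. By $(\ast)$, a free point therefore lies on at most two circles, which cross transversally. Thus the limit $\cP_\infty$ is regular. By Lemma~\ref{L:stab} its moduli are $\tau$.

In case (A), Lemma~\ref{L:stab} gives triangulations of $X$ whose edge lengths converge to those of $X(\cP_\infty)$. These lengths are distances in $X$, hence constant, and so $X(\cP_\infty)=X$. In case (B), each vertex of $Q_\infty$ is the limit of exactly one trivalent vertex. It is therefore trivalent, and $\cP_\infty$ is of type $(G,\Theta)$.
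\end{proof}

\section{Some questions}\label{S:6}

1. \textbf{Tangencies and ideal vertices}. Our theorems concern regular patterns. They do not cover vanishing overlap angles or triangles with angle sum exactly $\pi$. Does Theorem~\ref{T:class} extend to complexes with edges of length $\pi$ and with holes bounded by closed geodesics of length $2\pi$? Such holes should correspond to cusps and carry no moduli.

\medskip
\noindent 2. \textbf{Extraneous overlaps}. Let $D(u)$ and $D(w)$ meet $D(v)$ at angles $\theta$ and $\theta'$, and let the corresponding lines in $\Pi(v)$ be at distance $d$. The inversive distance between $D(u)$ and $D(w)$ is
\[
\sin\theta\sin\theta'\cosh d-\cos\theta\cos\theta'.
\]
If $\theta+\theta'>\pi$ and $d$ is small, the two disks overlap inside $D(v)$. So once (c1) fails, the contact graph may depend on the moduli. Theorem~\ref{T:class} determines the pattern, but we do not know an explicit criterion on $(X,\tau)$ for the absence of such overlaps.

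\section{Appendix}

Here we prove Proposition~\ref{P:seed}. The estimates in right-angled stars follow ideas of Gromov \cite{Gromov} and Hodgson \cite{Hodgson}. We use one elementary fact. The open star of a right vertex is a ball of radius $\pi/2$ in a spherical cone. So a non-radial geodesic which meets it spends length exactly $\pi$ inside, and its points of entry and exit are at distance $\pi$ along the boundary. A radial geodesic through the center also spends length $\pi$ inside, and its two ends are at distance at least $\pi$ along the boundary.

\begin{proof}[\textbf{Proof of Proposition~\ref{P:seed}}]
\emph{Step 1: the construction.} To each edge $e=[u,v]$ in the boundary walk of each hole attach an \emph{ear}. This is a triangle with base $e$, a new apex $a$, and legs of length $\pi-\ell(e)/2-\varepsilon$. An edge which occurs twice receives two ears. Call the result $X_1$. As $\varepsilon\to0$ each ear tends to a hemisphere. Fix $\varepsilon$ so small that:
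\begin{itemize}
\item[$\mathbf{(e1)}$] the legs are longer than $\pi/2$, the angle at $a$ is obtuse, and the interior of the ear contains a pole of each leg;
\item[$\mathbf{(e2)}$] the thin triangle with base $e$ and apex antipodal to $a$, whose legs have length $\ell(e)/2+\varepsilon$, lies in the triangle of $X_1$ on the other side of $e$ and meets the boundary of that triangle only in $e$.
\end{itemize}
Fill the holes of $X_1$ as in Section~\ref{S:3}. Let $\widehat X$ be the resulting sphere and $X_2$ the union of $X_1$ and the collars.

\emph{Step 2: $\widehat X$ is admissible.} The cone angles at interior vertices of $X$ are unchanged, and all others are at least $5\pi/2$. Suppose that $\gamma$ is a closed geodesic of length at most $2\pi$.

First let $\gamma\subset X_2$. A great circle spans longitudes of length at most $\pi$ in a hemisphere, while a fan has angle $5\pi/2$. So a geodesic which meets the interior of a fan, followed in a suitable direction, crosses the rim into the cap. A geodesic in $X_2$ which runs along the rim follows the whole outer arc of a fan, and this has length $5\pi/2$. Hence $\gamma$ lies in the union of $X$, the ears and the wings. This union arises from $X$ by successively attaching convex triangles along single edges, and a closed geodesic cannot leave the base of such a triangle to enter it. So $\gamma\subset X$, contrary to admissibility.

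Next let $\gamma$ lie in a cap. A cap together with a cone over its rim is dual to a right-angled L\"obell polyhedron, which has two $m$-gonal and $2m$ pentagonal faces and exists by Andreev's Theorem. By Lemma~\ref{L:remove}, the cap is the polar complex left when one $m$-gon is deleted. So it is admissible by Lemma~\ref{L:nec}, again a contradiction.

In the remaining case $\gamma$ contains an open arc in the interior of a cap and an open arc outside that cap, both with ends on its rim. The first arc begins by entering the open star of some $y_i$ from the edge $b_ib_{i+1}$. It stays there for length $\pi$. It cannot exit on the rim, because the boundary of this star meets the rim only in that edge, which has length $\pi/2$. So the first arc is longer than $\pi$.

The second arc has length at least $\pi$. This is clear if it meets $X_1$, because the collar has width $\pi/2$. Otherwise it stays in the collar. Let $g$ be the function which is linear on each triangle of the collar, equal to $1$ at vertices of $X_1$, and equal to $0$ on the rim. On the fan at $u$ it is the cosine of the distance to $u$. The linear extension of this function to an adjacent wing with base $[u,u']$ has value $\cos\ell(uu')<1$ at $u'$. So $g''+g\ge0$ along the arc. As $g$ is positive inside the arc and vanishes at its ends, Sturm comparison shows that the length is at least $\pi$.

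Thus $\gamma$ is longer than $2\pi$ in this case too, and $\widehat X$ is admissible.

\emph{Step 3: short geodesics.} Let $\sigma$ be a geodesic of length less than $\pi$ which joins two vertices and contains no other. We claim that $\sigma$ lies in $X$ or is an edge of a new triangle.

Suppose $\sigma$ meets the open star of a right vertex $b$. By the elementary fact, it starts radially at $b$. Either it is an edge, or it crosses an edge $e$ opposite to $b$ orthogonally, after length $\pi/2$. If $e$ had a right endpoint, $\sigma$ would meet the open star of that endpoint non-radially, which is impossible. So $e$ is a leg of an ear. By (e1), $\sigma$ then runs inside the ear toward the pole of $e$, and meets no vertex before length $\pi$. This is a contradiction.

Otherwise $\sigma\subset X_1$. If it neither lies in $X$ nor is a leg, it meets the interior of an ear. It cannot cross a leg, so it starts at the apex and crosses the base. Up to length $\pi$ it then stays in the thin triangle of (e2), where there is no further vertex. This proves the claim.

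\emph{Step 4: conclusion.} By Theorem~\ref{T:RH}, $\widehat X$ is the polar complex of a compact polyhedron. The edges and diagonals of its polar cells are geodesics as in Step 3, so none of them crosses an edge $e$ of a new triangle. It follows that $e$ is an edge or a diagonal of a polar cell. It is not a diagonal, since another diagonal would then cross it. Hence the new triangles are polar cells, and $X$ is a union of polar cells.

By (e1), every edge at a new vertex has length at least $\pi/2$, and every triangle has angle at least $\pi/2$ at each of its new vertices. So the faces dual to the new vertices satisfy the hypotheses of Lemma~\ref{L:remove}, and they continue to do so as we delete them one at a time. What remains is a regular pattern with polar complex $X$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Andreev} E.~M. Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Mat. Sb. 81 (1970), 445--478.
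\bibitem{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002), 457--491.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Brooks} R. Brooks, \emph{On the deformation theory of classical Schottky groups}, Duke Math. J. 52 (1985), 1009--1024.
\bibitem{CD} R. Charney and M. Davis, \emph{The polar dual of a convex polyhedral set in hyperbolic space}, Michigan Math. J. 42 (1995), 479--510.
\bibitem{FI} F. Fillastre and I. Izmestiev, \emph{Gauss images of hyperbolic cusps with convex polyhedral boundary}, Trans. Amer. Math. Soc. 363 (2011), 5481--5536.
\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, Springer, 1987, 75--263.
\bibitem{He} Z.-X. He, \emph{Rigidity of infinite disk patterns}, Ann. of Math. 149 (1999), 1--33.
\bibitem{HeLiu} Z.-X. He and J. Liu, \emph{On the Teichm\"uller theory of circle patterns}, Trans. Amer. Math. Soc. 365 (2013), 6517--6541.
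\bibitem{Hodgson} C.~D. Hodgson, \emph{Deduction of Andreev's theorem from Rivin's characterization of convex hyperbolic polyhedra}, in Topology '90, de Gruyter, 1992, 185--193.
\bibitem{HuangLiu} X. Huang and J. Liu, \emph{Characterizations of circle patterns and finite convex polyhedra in hyperbolic 3-space}, Math. Ann. 368 (2017), 213--231.
\bibitem{Koebe} P. Koebe, \emph{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig 88 (1936), 141--164.
\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Rivin} I. Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996), 51--70.
\bibitem{RH} I. Rivin and C.~D. Hodgson, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993), 77--111.
\bibitem{RHD} R. Roeder, J. Hubbard and W. Dunbar, \emph{Andreev's Theorem on hyperbolic polyhedra}, Ann. Inst. Fourier 57 (2007), 825--882.
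\bibitem{Schlenker} J.-M. Schlenker, \emph{On the Weyl problem for complete surfaces in the hyperbolic and anti-de Sitter spaces}, arXiv:2012.14754.
\bibitem{Thurston} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, Chapter 13.
\bibitem{Zhou1} Z. Zhou, \emph{Generalizing Andreev's Theorem via circle patterns}, arXiv:2308.14386.
\bibitem{Zhou2} Z. Zhou, \emph{Producing circle patterns via configurations}, arXiv:2010.13076.
\bibitem{Zhou3} Z. Zhou, \emph{Tame the flexibility of circle patterns}, arXiv:1805.08354.
\end{thebibliography}

\end{document}
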